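\documentclass[11pt]{article}

\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qn}[thm]{Question}
\newtheorem*{thmprimed}{Theorem 1$'$}

\newcommand{\BL}[1]{2^{[#1]}}
\newcommand{\es}{\emptyset}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Partitioning the Boolean lattice into copies of a poset:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gruslys, Leader and Tomon proved that every poset of size $2^k$ with a greatest
and a least element tiles all sufficiently large Boolean lattices, as Lonc had
conjectured. We give a short, self-contained proof of this theorem. Its main
tool is the dissection of a square into five rectangles.
\end{abstract}

\section{Introduction} \label{sec:introduction}

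The subsets of $[n]=\{1,\dotsc,n\}$, ordered by inclusion, form the
\emph{Boolean lattice} $\BL{n}$. A \emph{copy} of a poset $P$ in a poset $Q$ is
a subset of $Q$ which, with the induced order, is isomorphic to $P$.

For which $P$ is some Boolean lattice a disjoint union of copies of $P$?
Counting elements shows that $|P|$ has to be a power of $2$, and the copies
through $[n]$ and $\es$ show that $P$ needs a greatest and a least element.
Lonc~\cite{Lonc} conjectured that nothing more is required. He proved this when
$P$ is a chain, settling conjectures of Sands~\cite{Sands} and
Griggs~\cite{Griggs}. The general case is due to Gruslys, Leader and
Tomon~\cite{GLTomon}.

\begin{thm}[Gruslys, Leader and Tomon] \label{thm:main}
Suppose that a poset $P$ has $2^k$ elements, among them a greatest and a least
one. Then $\BL{n}$ has a partition into copies of $P$ for every sufficiently
large $n$.
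\end{thm}

We know of two earlier proofs. The original one builds on work of Gruslys,
Leader and Tan~\cite{GLTan}. It constructs two weighted covers of a Boolean
lattice by copies of $P$, one with all multiplicities equal to some $r$ and one
with all multiplicities congruent to $1$ modulo $r$, and then turns them into a
partition by an intricate argument about product sets.
Tomon~\cite[Section~2]{TomonPacking} later found a simpler proof, which works as
soon as $n\ge c|P|^8$ for an absolute constant $c$. He uses dense packings to
partition a stack of two large grids into copies of $P$, then partitions a grid
into such stacks, and finally partitions $\BL{n}$ into grids. The last two steps
rely on the case of Theorem~\ref{thm:main} in which $P$ is a chain, itself a
substantial result~\cite{Lonc,TomonChains}.

The purpose of this paper is to deduce Theorem~\ref{thm:main} from two lemmas,
each proved by writing down a partition. We need no weighted covers, dense
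packings or chain partitions, and we quote no earlier result. In particular, the
case of chains is proved along with all the others.

Section~\ref{sec:overview} states the two lemmas and derives the theorem from
them. The first lemma is a general fact about products and is proved in
Section~\ref{sec:general}. The second is where the hypotheses on $P$ are used,
and it is proved in Section~\ref{sec:particular}. In Section~\ref{sec:final} we
work out the bound on $n$ that the method gives.

\section{Overview of the proof} \label{sec:overview}

\subsection{Good posets}

From now on $P$ is a fixed poset as in Theorem~\ref{thm:main}, and $K=\BL{k}$,
so that $|K|=|P|$. All posets are finite. Subsets carry the induced order and
products carry the coordinatewise order; thus
$\BL{m}\times\BL{n}\cong\BL{m+n}$.

Call a poset \emph{tileable} if it is a disjoint union of copies of $P$ (the
empty poset is tileable). A product $X\times Y$ is the disjoint union of the
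copies $X\times\{y\}$ of $X$, so
\begin{equation} \label{eq:product}
\text{a product of posets is tileable whenever one of its factors is.}
\end{equation}
We say that $X$ is \emph{$t$-good} if the Cartesian power $X^t$ is tileable, and
that $X$ is \emph{good} if it is $t$-good for some positive integer $t$.
By~\eqref{eq:product}, a $t$-good poset is $t'$-good for all $t'\ge t$.

A power of a Boolean lattice is again a Boolean lattice. Hence,
by~\eqref{eq:product}, it is enough to find a single good Boolean lattice. The
advantage of this reformulation is that good sets can be glued together even
when they overlap.

\begin{restatable}{lem}{gluing} \label{lem:glue}
Let $U$ and $V$ be subsets of a poset. If $U$, $V$ and $U\cap V$ are good, then
so is $U\cup V$. More precisely, if all three are $t$-good, then $U\cup V$ is
$10t$-good.
\end{restatable}

The second lemma supplies the pieces to be glued. We say that an element $x$
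\emph{bounds} a set $A$ if either $x\ge a$ for all $a\in A$, or $x\le a$ for all
$a\in A$.

\begin{restatable}{lem}{absorbing} \label{lem:absorb}
Let $A$ be a copy of $P\times P$ in a poset, and let $x\notin A$ be an element
that bounds $A$. Then $(A\cup\{x\})\times K$ is tileable.
\end{restatable}

Several ideas here come from earlier work. Enlarging a set step by step, at the
price of passing to higher powers, is the strategy of
\cite[Section~3]{GLTomon}. Exchanging the greatest or least element of a copy of
$P$, and treating large and small sets by means of subcubes below and above
them, both appear in \cite[Section~4.2]{GLTomon}. Arranging for the elements
released by such exchanges to form new copies of $P$ is an idea of
Tomon~\cite{TomonAlmost,TomonPacking}, and Lemma~\ref{lem:absorb} is a small
instance of it. The dissection behind Lemma~\ref{lem:glue} is the familiar
`pinwheel'. What appears to be new is Lemma~\ref{lem:glue} itself, and its use to
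absorb one element at a time.

\subsection{Growing a good set}

\begin{proof}[Proof of Theorem~\ref{thm:main} (assuming Lemmas~\ref{lem:glue}
and~\ref{lem:absorb})]
Set $d=2|P|$. The map $p\mapsto\{q\in P:q\le p\}$ shows that $\BL{|P|}$ contains
a copy of $P$, so every Boolean lattice of dimension at least $d$ contains a
copy of $P\times P$. Fix such a copy $A_0\subset\BL{d}$. By~\eqref{eq:product},
$A_0\times K$ is tileable. We may therefore choose a maximal set $X$ such that
$A_0\subset X\subset\BL{3d}$ and $X\times K$ is good. We claim that
\begin{equation} \label{eq:closed}
\text{if $x\in\BL{3d}$ bounds a copy $A\subset X$ of $P\times P$, then $x\in X$.}
\end{equation}
Suppose that $x\notin X$, and put $U=X\times K$ and $V=(A\cup\{x\})\times K$.
Then $U$ is good, $V$ is tileable by Lemma~\ref{lem:absorb}, and
$U\cap V=A\times K$ is tileable by~\eqref{eq:product}. By Lemma~\ref{lem:glue},
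$U\cup V=(X\cup\{x\})\times K$ is good. This contradicts the maximality of $X$
and proves~\eqref{eq:closed}.

Three applications of~\eqref{eq:closed} now show that $X$ contains every
$x\in\BL{3d}$.
\begin{enumerate}
\item[(i)] If $x\supset[d]$, then $x$ bounds $A_0$, so $x\in X$.
\item[(ii)] If $|x|\le d$, then the supersets of $x\cup[d]$ form a Boolean
lattice of dimension at least $d$. It lies in $X$ by (i) and is bounded by $x$,
so $x\in X$.
\item[(iii)] If $|x|>d$, pick $y\subset x$ with $|y|=d$. The subsets of $y$ form
a Boolean lattice of dimension $d$. It lies in $X$ by (ii) and is bounded by
$x$, so $x\in X$.
\end{enumerate}
Thus $\BL{3d}\times K\cong\BL{3d+k}$ is $t$-good for some $t$.
By~\eqref{eq:product}, $\BL{n}$ is tileable for all $n\ge(3d+k)t$.
\end{proof}

\section{Gluing in products} \label{sec:general}

\gluing*

\begin{proof}
Three good posets are all $t$-good once $t$ is large, so it suffices to prove
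the second assertion. Split $U\cup V$ into the three (possibly empty) sets
$U'=U\sm V$, $W=U\cap V$ and $V'=V\sm U$. As Figure~\ref{fig:pinwheel} shows,
$(U\cup V)^2$ is the disjoint union of the five rectangles
\[
R_1=U\times U',\quad R_2=V'\times U,\quad R_3=V\times V',\quad
R_4=U'\times V,\quad R_5=W\times W.
\]
Each $R_i$ has $U$, $V$ or $W$ as a factor, so $R_i^t$ is tileable
by~\eqref{eq:product}.

Taking $5t$-th powers, we see that $(U\cup V)^{10t}$ is the disjoint union of
the products $R_{i_1}\times\dotsb\times R_{i_{5t}}$, where
$i_1,\dotsc,i_{5t}\in[5]$. In any one of these products, some index $i$ occurs
at least $t$ times. After reordering the coordinates, that product has $R_i^t$
as a factor, so it is tileable by~\eqref{eq:product}.
\end{proof}

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{2}
\setlength{\arraycolsep}{10pt}
$\begin{array}{c|c|c|c|}
\cline{2-4}
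V' & R_4 & \multicolumn{1}{c}{R_3} & R_3 \\ \cline{3-4}
W  & R_4 & R_5 & R_2 \\ \cline{2-3}
U' & \multicolumn{1}{c}{R_1} & R_1 & R_2 \\ \cline{2-4}
\multicolumn{1}{c}{} & \multicolumn{1}{c}{U'} & \multicolumn{1}{c}{W}
   & \multicolumn{1}{c}{V'}
\end{array}$
\caption{The nine cells of $(U\cup V)^2$, each labelled by the rectangle that
contains it. The first coordinate is horizontal.}
\label{fig:pinwheel}
\end{figure}

\section{Absorbing an element} \label{sec:particular}

\absorbing*

\begin{proof}
Identify $A$ with $P\times P$. Since $|K|=|P|$, we may write
$K=\{s_q:q\in P\}$.

Suppose first that $x$ lies above $A$. Let $e$ be the greatest element of $P$
and let $z$ be the least element of $K$. For $q\in P$, the set
\[
T_q=\big\{((p,q),z):p\in P\sm\{e\}\big\}\cup\big\{(x,s_q)\big\}
\]
consists of a copy of $P\sm\{e\}$ and one further element above all of it, so it
is a copy of $P$. The sets $T_q$ are pairwise disjoint. They cover
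$\{x\}\times K$, and they cover all of $A\times\{z\}$ except for
$\{((e,q),z):q\in P\}$, which is one more copy of $P$. What remains is
$A\times(K\sm\{z\})$, and this is tileable by~\eqref{eq:product}.

If $x$ lies below $A$, the same partition works with $e$ the least element of
$P$ and $z$ the greatest element of $K$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Concluding remarks and open problems} \label{sec:final}

Choosing $X$ to be maximal hides the value of $n$. If the gluing is done in a
balanced order, the same argument gives an explicit bound.

\begin{thmprimed}
The conclusion of Theorem~\ref{thm:main} holds for all $n\ge10^{22|P|}$.
\end{thmprimed}

\begin{proof}
Again let $d=2|P|$. Let $X,Y\subset\BL{3d}$ be disjoint sets such that
$X\times K$ is $t$-good and every element of $Y$ bounds some copy of $P\times P$
in $X$. We show by induction on $j$ that if $|Y|\le2^j$, then
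$(X\cup Y)\times K$ is $10^{j+1}t$-good. For $j=0$, either $Y$ is empty or we
apply Lemma~\ref{lem:glue} exactly as in the proof of~\eqref{eq:closed}. For
$j\ge1$, partition $Y$ into sets $Y_1,Y_2$ of size at most $2^{j-1}$. The sets
$(X\cup Y_1)\times K$ and $(X\cup Y_2)\times K$ are $10^jt$-good, and so is
their intersection $X\times K$. Lemma~\ref{lem:glue} completes the induction.

Now start from $X=A_0$ and $t=1$, and use this statement with $j=3d$ once for
each of the steps (i), (ii) and (iii). We find that $\BL{3d+k}$ is
$10^{9d+3}$-good. Finally,
$(3d+k)10^{9d+3}\le7|P|\cdot10^{18|P|+3}\le10^{22|P|}$.
\end{proof}

This implies the bound of the form $2^{|P|^C}$ stated in~\cite{GLTomon}, but it
is much weaker than Tomon's bound $c|P|^8$ from~\cite{TomonPacking}. For chains,
the least possible $n$ has order $|P|^2$, as shown in~\cite{TomonChains}. Our
loss comes from multiplying the dimension by a constant at each of about $9d$
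levels of gluing, and we do not know whether this can be avoided.

\begin{qn}
Can a gluing argument of this kind, making no use of chain partitions, prove
Theorem~\ref{thm:main} with a bound on $n$ that is polynomial in $|P|$?
\end{qn}

\end{document}
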